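\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

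\title{Arbitrary dynamics on the attractors of two-dimensional second grade fluids at small Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the motion on the attractor of a second grade fluid in a smooth, bounded, simply connected planar domain with no-slip walls. Fix any viscosity and any stress modulus $\alpha>0$. Given a dissipative vector field $X$ on $\R^d$, we construct a smooth steady force for which the flow on the whole global attractor is conjugate, up to a constant time scale, to the flow on the attractor of an arbitrarily $C^1$-small perturbation of $X$. The same is proved for random attractors under bounded random forcing. The force can be arbitrarily small in $H^{-1}$, and the velocities on the attractor arbitrarily small in $W^{1,\infty}$. Strange attractors therefore occur at arbitrarily small Reynolds and Weissenberg numbers, under forces for which the Navier--Stokes equations have a globally stable steady state.
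\end{abstract}

\section{Introduction}

Second grade fluids are among the simplest models of viscoelastic flow. We are interested in their long time behaviour under a steady or random body force. The equations are
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\pa_t(u-\alpha\Delta u)-\nu\Delta u+\curl(u-\alpha\Delta u)\times u+\nabla\mathfrak P=f_0+\sum_{i=1}^d\eta_i(ct)f_i,\\
&{\rm div}\,u=0\ \text{ in }\cO,\qquad u=0\ \text{ on }\pa\cO .
\end{aligned}\right.
\end{equation}
Here $\cO\subset\R^2$ is smooth, bounded and simply connected, $\nu>0$ is the viscosity, and $\alpha>0$ is the stress modulus. The fields $f_i$ do not depend on time, $c>0$ is a constant, and $\eta$ is a path of a bounded random process. The case $\eta=0$ is that of a steady force.

The problem is globally well posed in $H^3$, see \cite{CG}, but it has no smoothing effect. Moise, Rosa and Wang \cite{MRW} constructed its global attractor by means of energy equations. Shang \cite{Shang} obtained random attractors for a linear multiplicative white noise and proved their upper semi-continuity. Paicu, Raugel and Rekalo \cite{PRR} established regularity and finite-dimensional behaviour in the periodic case for small $\alpha$, and exponential mixing was studied in \cite{WZZ}. These works leave open what the motion on the attractor can be.

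We show that any dissipative finite-dimensional dynamics occurs, up to a small error. Given a dissipative vector field $X$, we find forces such that the bounded complete solutions of \eqref{model} correspond one-to-one to those of an ordinary differential equation $C^1$-close to $\dot z=X(z)+\eta$ (Theorem \ref{main}). The domain, $\nu$ and $\alpha$ are arbitrary, and the forces can be supported in any given disc. On the attractor, both $\|u\|_{L^\infty}$ and $\|\nabla u\|_{L^\infty}$ can be as small as we please. The resulting chaos is due to elasticity, since for $\alpha=0$ the same force gives an attractor consisting of one point. Chaos at negligible Reynolds number is known experimentally in polymer solutions \cite{GS}, although there the Weissenberg number is large.

The realization of prescribed vector fields in parabolic equations goes back to Pol\'a\v cik \cite{Pol}. The closest results for fluids are those of Vakulenko \cite{Vak1,Vak2} on convection models with a temperature field, and of Tao \cite{Tao} and Torres de Lizaur \cite{TdL} on the Euler equations on high-dimensional manifolds chosen according to the vector field. The recent preprint \cite{NS} exhibits a chaotic invariant set for the periodic Navier--Stokes equations with a Kolmogorov force. These papers describe particular invariant sets or manifolds. We describe the entire attractor, in a fixed no-slip domain, and in a regime that has no Newtonian counterpart.

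Our force oscillates at a high frequency $N$. The wave that it creates relaxes in time $\alpha/\nu$ however large $N$ is. A mean flow of size $1/N$ is therefore enough to detune the wave, and the resulting change of stress drives a mean flow of the same size. This feedback is of the kind found in wave--mean flow theory \cite{Plumb} and in the anisotropic kinetic alpha effect \cite{FSS}. To use it, we first have to show that every bounded solution is in this regime. We do so by a filtered energy estimate, based on the commutator identity of Constantin, E and Titi \cite{CET}. The limit $N\to\infty$ is still infinite-dimensional, because each forced region acts on itself. We remove this self-interaction by spreading the force over thin layers at many scales. What remains is a finite network with arbitrary weights, which we program by Fourier synthesis, as in \cite{Barron}. Finally, the memory of the network is eliminated as in the theory of small delays \cite{Chi}.

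Section 2 collects preliminaries, and Section 3 contains the hypotheses and results. The network is built in Section 4, and the limit $N\to\infty$ is justified in Section 5. The main theorem is proved in Section 6. The letter $C$ stands for positive constants, whose dependence is specified in each section.

\section{Preliminaries}

Write $\nabla^\perp=(-\pa_2,\pa_1)$ and $\{\phi,\psi\}=\nabla^\perp\phi\cdot\nabla\psi$. The energy space and the phase space are
\[
\V=\nabla^\perp H^2_0(\cO),\qquad \W=\nabla^\perp\big(H^4(\cO)\cap H^2_0(\cO)\big).
\]
Replacing $u(t)$ by $(\alpha/\nu)u(\alpha t/\nu)$, we assume in all proofs that $\nu=\alpha$. Put
\[
u=\nabla^\perp\psi,\qquad M=\alpha\Delta^2-\Delta,\qquad q=M\psi,\qquad \cL=\pa_tM+\alpha\Delta^2=(\pa_t+1)M+\Delta .
\]
If $G$ is minus the curl of the force, then \eqref{model} reads
\begin{equation}\label{eq}
\cL\psi+\{\psi,M\psi\}=G,\qquad\text{or equivalently}\qquad(\pa_t+u\cdot\nabla+1)q=G-\Delta\psi .
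\end{equation}
With clamped boundary conditions, $M^{-1}$ maps $W^{j-4,p}$ into $W^{j,p}$ for $j=3,4$ and $1<p<\infty$.

We use the following standard facts \cite{CG,MRW}. For $G\in L^\infty(\R;L^2)$ the problem is globally well posed in $\W$, and bounded sets are absorbed by a fixed ball. Solutions depend continuously in $C_{\rm loc}(\V)$ on $G$. Families of solutions bounded in $\W$ have time derivatives bounded in $\V$, so they are precompact in $C_{\rm loc}(\V)$. Since $u$ is Lipschitz, the transport equation in \eqref{eq} can be solved along its measure preserving characteristics.

A \emph{past solution} is a solution on $(-\infty,0]$ that is bounded in $\W$. Testing \eqref{eq} with $\psi$ gives, for past solutions,
\begin{equation}\label{energy}
\sup_t\|\psi\|_{H^2}\le C\sup_t\|G\|_{H^{-2}} .
\end{equation}
For $\phi\in\mathbb H:=H^3\cap H^2_0$, integration by parts gives
\begin{equation}\label{weak}
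\int\{\psi,M\psi\}\phi=\int\Delta\psi\Big(2\alpha\sum_i\{\pa_i\phi,\pa_i\psi\}+\alpha\{\Delta\phi,\psi\}-\{\phi,\psi\}\Big).
\end{equation}
Let $\cB(\cdot,\cdot\,;\phi)$ be the symmetric bilinear form associated with the right side, and let $\cB_0$ be the one associated with its first term.

Next we introduce some convolutions in time. Let $\cI$, $\cI_2$ and $\cJ$ have the kernels $e^{-s}$, $2e^{-2s}$ and $e^{-s}\sin s$ on $s>0$. The kernel of $\cI\cJ$ is $e^{-s}(1-\cos s)$, so that of $2\cI\cJ\cI_2$ is a probability density. Fix a smooth probability density $\rho_0$ supported in $(1,2)$. For $g:\R^d\to\R^d$ and a path $z$ in $\R^d$, set
\begin{equation}\label{T}
\cT_g[z]=2\cI\cJ\cI_2\Big(t\mapsto\int\rho_0(s)\,g\Big(\frac1s\int_{t-s}^tz\Big)ds\Big).
\end{equation}
This is an average of values of $g$. In particular $\cT_{\rm id}[z]=\lambda*z$, where $\lambda$ is a probability density with an exponential tail. With $\bar\lambda(s)=\int_s^\infty\lambda$ we have $z-\lambda*z=\bar\lambda*\dot z$.

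The Laplace transform of $I+\bar\lambda*$ is $(\sigma+1-\hat\lambda(\sigma))/\sigma$. It has no zero with $\re\sigma\ge0$, and it tends to $1$ at infinity. Hence it has no zero with $\re\sigma\ge-2\gamma$ if $\gamma>0$ is small. By the Paley--Wiener theorem \cite[Chapter 2]{GLS},
\begin{equation}\label{PW}
\mathcal R:=(I+\bar\lambda*)^{-1}=I+\lambda_1*,\qquad\int_0^\infty e^{2\gamma s}|\lambda_1(s)|\,ds<\infty,\qquad c_0:=\mathcal R1>0 .
\end{equation}
We fix such a $\gamma<1/4$, so small that solutions of $\cL\Psi=0$ decay like $e^{-2\gamma t}$ in $H^2_0$. For functions on $(-\infty,0]$ we write
\[
\|v\|_{\gamma,E}=\sup_{t\le0}e^{\gamma t}\|v(t)\|_E,
\]
and we omit $E$ when it is $\R^d$.

Let $\Gamma=|x|^2\log|x|/8\pi$ be the fundamental solution of $\Delta^2$, and let $K_i=\pa_i\pa_1\pa_2\Gamma$. Thus
\begin{equation}\label{K}
K_1(x)=\frac{x_2(x_2^2-x_1^2)}{4\pi|x|^4},\qquad K_2(x)=\frac{x_1(x_1^2-x_2^2)}{4\pi|x|^4}.
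\end{equation}

\begin{lem}\label{linear}
Let $\cL\Psi=h$ on $(-\infty,0]$, with $\|\Psi\|_{\gamma,H^2}$ and $\|h\|_{\gamma,H^{-2}}$ finite. All norms below are suprema in time, taken either all without weight or all with the weight $e^{\gamma t}$.
\begin{itemize}
\item[(i)] $\|\Psi\|_E+\|\pa_t\Psi\|_E\le C\|h\|_{E_1}$ when $(E,E_1)$ is $(H^2,H^{-2})$, $(C^1,W^{-1,3/2})$ or $(H^1,\mathbb H^*)$.
\item[(ii)] If $h=\pa_1\pa_2\tau$ with $\tau$ supported in a disc $D\Subset\cO$, then
\[
\big\|(\pa_t+1)\pa_i\Psi-\alpha^{-1}K_i*\tau\big\|_{L^\infty(D)}\le C_D\|\tau\|_{L^1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
The first case of (i) is the energy estimate. The second follows from the first, the identity $(\pa_t+1)\Psi=M^{-1}(h-\Delta\Psi)$ and the embedding $W^{3,3/2}\subset C^1$. For the third, duality gives $\|M^{-1}h\|_{H^1}\le C\|h\|_{\mathbb H^*}$. We then apply the first case to $\Psi-\cI M^{-1}h$, whose source is $-\Delta\cI M^{-1}h$.

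For (ii), take $\chi\in C_c^\infty(\cO)$ equal to $1$ near $\overline D$, and put $\Psi_*=\alpha^{-1}\chi\,\pa_1\pa_2\Gamma*\cI\tau$. Since $\nabla^3\Gamma\in L^{3/2}_{\rm loc}$, both $\Psi_*$ and $\pa_t\Psi_*$ are bounded in $W^{1,3/2}$ by $C\|\tau\|_{L^1}$. Moreover, $\cL(\Psi-\Psi_*)$ equals $\Delta\pa_t\Psi_*$ plus a smooth function bounded by $C\|\tau\|_{L^1}$. Now use the second case of (i).
\end{proof}

Finally, for a real function $\xi$ of time, let
\[
S[\xi](t)=\int_0^\infty\exp\Big(-s-i\int_{t-s}^t\xi\Big)ds,\qquad n[\xi]=|S[\xi]|^2 .
\]
Then $S[\xi]$ is the bounded solution of $(\pa_t+1+i\xi)S=1$. Direct computation gives
\begin{equation}\label{n1}
0\le n\le1,\qquad n[\xi]=\cI_2\re S[\xi],\qquad n[\pm1]=\tfrac12,\qquad Dn[\pm1]=\mp\cJ,
\end{equation}
and, for $j=1,2$,
\begin{equation}\label{n2}
\big|D^jn[\xi](\xi_1,\dots,\xi_j)(t)\big|\le C\int_0^\infty e^{-s}\prod_{i\le j}\Big(\int_{t-s}^t|\xi_i|\Big)ds .
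\end{equation}

\section{Hypotheses and main results}

Let $\B$ be the closed unit ball of $\R^d$, and fix $\kappa_0,\kappa_1\ge0$. We impose the following conditions on the target field and on the noise.

\medskip\noindent{\bf(H1)} $X$ is a smooth vector field on $\R^d$, and $X(z)\cdot z<-\kappa_0|z|$ for $|z|\ge1$.

\medskip\noindent{\bf(H2)} $\eta:\R\to\R^d$ is $\kappa_1$-Lipschitz, and $|\eta|\le\kappa_0$.

\medskip
Let $\cA^\eta(t)$ be the set of values at time $t$ of the solutions of \eqref{model} that are defined and bounded in $\W$ on all of $\R$. By part (ii) below, this is the global attractor when $\eta=0$, and the random attractor when $\eta$ is a stationary process.

\begin{thm}\label{main}
Assume {\bf(H1)}. Let $\nu,\alpha,\varepsilon>0$, and let $D\Subset\cO$ be an open disc. There exist $c>0$, divergence free fields $f_0,\dots,f_d\in C_c^\infty(D;\R^2)$ and a bounded linear map $L:\V\to\R^d$ such that the following holds for every $\eta$ satisfying {\bf(H2)}.
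\begin{itemize}
\item[(i)] There is a continuous vector field $Y(s,z)$, of class $C^1$ in $z$, with
\[
\sup_{s\in\R}\|Y(s,\cdot)-X-\eta(s)\|_{C^1(\B)}\le\varepsilon,
\]
such that $u\mapsto z(s)=Lu(s/c)$ is a bijection from the bounded complete solutions of \eqref{model} onto the solutions $z:\R\to\B$ of
\begin{equation}\label{ode}
\dot z=Y(s,z).
\end{equation}
The field $Y(s,\cdot)$ depends only on the path $(\eta(s+r))_{r\le0}$. In particular it is autonomous if $\eta=0$.
\item[(ii)] The set $\cA^\eta(t)$ is compact in $\W$ and pullback attracts all bounded subsets of $\W$. The restriction of $L$ to it is bi-Lipschitz, uniformly in $t$ and $\eta$.
\item[(iii)] $\|f_i\|_{H^{-1}}\le\varepsilon$ for all $i$, and $\|u\|_{W^{1,\infty}}\le\varepsilon$ for all $u\in\cA^\eta(t)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Fix $\cO$, $\nu$, $\alpha$ and $\varepsilon$. Each of the following occurs for suitable smooth forces satisfying Theorem \ref{main}(iii).
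\begin{itemize}
\item[(a)] Let $\Sigma$ be a hyperbolic attractor of a smooth finite-dimensional flow, for instance a suspended solenoid or a transitive Anosov flow. Under a steady force, \eqref{model} has an asymptotically stable compact invariant set in $\W$ on which the flow is topologically equivalent to the flow on $\Sigma$.
\item[(b)] With some $\kappa_0>0$, and for every $\eta$ satisfying {\bf(H2)}, the attractor $\cA^\eta$ contains a trajectory whose top Lyapunov exponent is at least a fixed positive number.
\item[(c)] For any prescribed $d$, every $\cA^\eta(t)$ has topological and fractal dimension $d$.
\end{itemize}
\end{cor}

\begin{remark}
For $\alpha=0$, a steady force with $\|f_0\|_{H^{-1}}$ small compared with $\nu^2$ has a globally stable steady state \cite{Temam}. So Theorem \ref{main} fails for the Navier--Stokes equations. Our forces are necessarily large in $H^1$, since smallness in that norm gives a one-point attractor for $\alpha>0$ as well.
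\end{remark}

\begin{remark}
The noise in Theorem \ref{main} is bounded. For $\eta=0$ and the white noise $(u-\alpha\Delta u)\circ\epsilon\,dW$, the results of \cite{Shang} apply to $f_0$, so the random attractors converge upper semi-continuously to $\cA^0$ as $\epsilon\to0$. We do not prove that the chaos persists for infinite time under white noise.
\end{remark}

Theorem \ref{main} rests on two further results, for which we need some terminology. A \emph{configuration} consists of
\begin{itemize}
\item finitely many nonzero wave vectors $k$, distinct up to sign, and real amplitudes $a_k\in C_c^\infty(\cO)$ with disjoint supports;
\item functions $\Psi_0,\dots,\Psi_d$ and $\pi_1,\dots,\pi_d$ in $C_c^\infty(\cO)$, with $\int\pi_j\Psi_i=\delta_{ij}$ for $1\le i,j\le d$.
\end{itemize}
An \emph{input} is a measurable path $\mu$ in $\R^d$ with $|\mu|\le6$. We put
\[
G^\mu=\alpha\Delta^2\Psi_0+\sum_i\mu_iM\Psi_i,\qquad\Xi_N=N^{-5/2}\sum_k|k|^{-4}a_k\cos(Nk\cdot x).
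\]
The \emph{fluid system} is \eqref{eq} with
\begin{equation}\label{fluid}
G=\Delta^2\Xi_N+N^{-1}G^\mu,
\end{equation}
and for it we write $\Psi=N\psi$. With $\pa_k=k\cdot\nabla$ and $\pa_k^\perp=k\cdot\nabla^\perp$, the \emph{limit system} is
\begin{equation}\label{limit}
\cL\Psi=G^\mu-\alpha^{-1}\sum_k|k|^{-6}\pa_k\pa_k^\perp\big(a_k^2\,n[\pa_k^\perp\Psi]\big),
\end{equation}
where $n$ acts pointwise in $x$. Past solutions of \eqref{limit} are those bounded in $H^2_0$ on $(-\infty,0]$. For both systems the \emph{output} is $z_j=\int\pi_j\Psi$.

Consider two past solutions $(\Psi,\mu)$ and $(\tilde\Psi,\tilde\mu)$ of one of these systems. A \emph{variation} $(\Psi',\mu')$ is either a quotient $h^{-1}(\Psi-\tilde\Psi,\mu-\tilde\mu)$ with $h>0$ or, if the two solutions coincide, a solution of the linearized system. In the latter case we set $h=0$. We require $\|\mu'\|_\gamma$ and $\|\Psi'\|_{\gamma,H^2}$ to be finite, with $H^4$ in place of $H^2$ for the fluid system. A prime on any other quantity denotes the corresponding quotient or derivative.

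\begin{dfn}\label{realize}
A system \emph{realizes $g$ with accuracy $\delta$} if there is a constant $C$ such that, for all past solutions and variations, the error $e=\dot z+z-\mu-\cT_g[z]$ satisfies
\[
|e|\le\delta,\qquad\|e'\|_\gamma\le\delta\big(\|z'\|_\gamma+\|\mu'\|_\gamma\big),
\]
and moreover $\|\Psi'\|_{\gamma,H^1}\le C\big(\|z'\|_\gamma+\|\mu'\|_\gamma\big)$.
\end{dfn}

\begin{thm}\label{design}
Let $g\in C_c^\infty(\R^d;\R^d)$, let $\delta>0$, and let $D\Subset\cO$ be an open disc. There is a configuration supported in $D$ whose limit system realizes $g$ with accuracy $\delta$.
\end{thm}

\begin{thm}\label{homog}
Suppose that the limit system of a configuration realizes $g\in C_c^\infty$ with accuracy $\delta$. Then, for all large $N$, its fluid system realizes $g$ with accuracy $2\delta$. Moreover,
\[
\|u\|_{W^{1,\infty}}\le CN^{-1/11},\qquad\|\Psi'\|_{\gamma,H^4}\le C_N\big(\|z'\|_\gamma+\|\mu'\|_\gamma\big).
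\]
\end{thm}

\section{Proof of Theorem \ref{design}}

We begin by approximating $\cT_g$ with a finite network. Let $\mathbf e_j$ denote the coordinate vectors.

\begin{lem}\label{network}
There are $R>0$ and triples $(\omega_j,v_j,w_j)\in\R\times\R^d\times\R^d$, $1\le j\le J$, equal to $(0,\mathbf e_j,0)$ for $j\le d$, with $\sum|w_j|\le R-7$ and the following property. For all paths with $|z|\le R$, the operator
\[
\cN[z]=\cI\cJ\sum_jw_j\,n[\omega_j+v_j\cdot z]
\]
satisfies
\[
|\cN[z]-\cT_g[z]|\le\tfrac\delta2,\qquad\|(D\cN[z]-D\cT_g[z])z'\|_\gamma\le\tfrac\delta2\|z'\|_\gamma .
\]
\end{lem}

\begin{proof}
By \eqref{n1},
\[
\cN[z]=\cI\cJ\cI_2\int_0^\infty e^{-s}F_J\Big(s,\int_{t-s}^tz\Big)ds,\qquad F_J(s,y)=\sum_jw_j\cos(\omega_js+v_j\cdot y).
\]
The same formula gives $\cT_g$ if $F_J$ is replaced by $F(s,y)=2e^s\rho_0(s)g(y/s)$. Extend $F$ to an even function in $C_c^\infty(\R^{1+d})$. Riemann sums for its Fourier integral have the form $F_J$. They converge to $F$ in $C^1_{\rm loc}$, and $\sum|w_j|(1+|v_j|)$ stays bounded. We fix $R$ from this bound. Since $se^{-(1-\gamma)s}$ is integrable, dominated convergence gives both estimates for a sufficiently fine sum. Adding $d$ terms with $w_j=0$ changes nothing.
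\end{proof}

The $j$-th element of the network will be placed near the point $p_j=(j,0)$. The kernel $K_1$ vanishes on the horizontal axis, but this does not make it small on a thin strip, because waves as short as the thickness still interact. The next lemma overcomes this by using many scales.

\begin{lem}\label{strips}
For every $\Lambda\ge3$ there are probability densities $m_1,\dots,m_J$ on $\R^2$ with $\sqrt{m_j}\in C_c^\infty$ and $\supp m_j\subset\{|y-p_j|<1/\Lambda\}$ such that, with $m=\sum m_j$,
\[
\|K_1*(mF)\|_{L^2(m)}\le\Lambda^{-2}\|F\|_{L^2(m)}\qquad\text{for all }F .
\]
\end{lem}

\begin{proof}
Take $m_j(y)=\mathsf p(y_1-j)\,\mathsf v(y_2)$. Here $\mathsf p$ is a fixed density supported in $|y_1|<1/(2\Lambda)$, and $\mathsf v=n_0^{-1}\sum_{i=1}^{n_0}\mathsf v_i$. Each $\mathsf v_i$ is a density supported in $(r_i,2r_i)$, with $r_i=4^{-n_0-i}$. All these densities are chosen to be squares of smooth functions.

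Since $K_1=(4\pi)^{-1}y_2\,\pa_1^2\log|y|$, its Fourier transform in $y_1$ is
\[
\hat K_1(\omega,y_2)=\tfrac14y_2|\omega|e^{-|\omega y_2|}.
\]
By Plancherel's theorem and the Hilbert--Schmidt bound, the square of the operator norm is at most
\[
\|\mathsf p\|_\infty^2\,\sup_\omega\iint|\hat K_1(\omega,s-s')|^2\,\mathsf v(s)\mathsf v(s')\,ds\,ds'.
\]
The function $\hat K_1$ is bounded, so the pairs $s,s'$ lying in the same layer contribute at most $C/n_0$. For layers $i<i'$ we have $r_i/2\le|s-s'|\le2r_i$. These pairs contribute at most
\[
Cn_0^{-1}\sum_i(|\omega|r_i)^2e^{-|\omega|r_i}\le C/n_0,
\]
with $C$ independent of $\omega$. Now take $n_0$ large.
\end{proof}

The elements will be coupled through a second, weakly forced region.

\begin{lem}\label{coupling}
For every real $J\times J$ matrix $W$ there is $r\in C_c^\infty(\{y_2>1\})$, with $\sqrt{|r|}$ smooth and with $\sgn r$ constant on each of finitely many disjoint closed discs whose union is $\supp r$, such that
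\[
\int K_1(p_j-y)\,r(y)\,K_2(y-p_l)\,dy=W_{jl}.
\]
\end{lem}

\begin{proof}
It suffices to show that the $J^2$ functions $K_1(y-p_j)K_2(y-p_l)$ are linearly independent on $\{y_2>1\}$. Indeed, there are then $J^2$ points at which their evaluation matrix is invertible, and $r$ can be taken as a combination of narrow bumps at these points.

Put $U=y_1+iy_2$ and $V=y_1-iy_2$. Up to nonzero constant factors,
\[
K_1=\frac U{V^2}-\frac1V+\frac1U-\frac V{U^2},\qquad K_2=\frac U{V^2}+\frac1V+\frac1U+\frac V{U^2}.
\]
A linear relation with coefficients $c_{jl}$ is thus an identity between rational functions of two independent variables $U,V$. For $j\ne l$, expand it at $(U,V)=(j,l)$. Only the terms with indices $(j,l)$ and $(l,j)$ are singular in both variables. Their coefficients of $(U-j)^{-1}(V-l)^{-2}$ are $2(j-l)$ and $0$ respectively. Hence $c_{jl}=0$. The remaining terms have $j=l$ and are unbounded near distinct real points, so their coefficients vanish too.
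\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{design}}]
We may assume that $D$ is centred at $0$. Take the network of Lemma \ref{network}, and take $r$ from Lemma \ref{coupling} with $W_{jl}=v_j\cdot w_l$. Let $\Lambda$ be large, and let $m_j$ be as in Lemma \ref{strips}. Write $x=\ell y$, where $\ell\le\Lambda^{-2}$ is so small that all the supports below lie in $D$. The constants $C$ in this proof do not depend on $\Lambda$, $\ell$ or $m$.

Step 1. We define the configuration. Its wave vectors are $\mathbf e_2$ and $-\Lambda^{-2}\mathbf e_1$. The amplitudes are the multiples of $\sqrt{m(y)}$ and $\sqrt{|r(y)|}$ for which \eqref{limit} becomes $\cL\Psi=G^\mu+\pa_1\pa_2\tau$, with
\[
\tau=\alpha\ell^{-1}\Lambda\Big(-m(y)\,n[\pa_1\Psi]+|r(y)|\,n[\Lambda^{-2}\pa_2\Psi]\Big).
\]
Let $\Psi_*\in H^2_0$ be the smooth solution of $\Delta^2\Psi_*=\frac12\ell^{-1}\Lambda\,\pa_1\pa_2\big(|r(x/\ell)|\big)$. Choose $\Psi_0\in C_c^\infty(D)$ so that
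\[
\pa_1(\Psi_0+\Psi_*)=\omega_j\ \text{ for }y\in\supp m_j,\qquad\pa_2(\Psi_0+\Psi_*)=\Lambda^2\sgn r\ \text{ for }y\in\supp r .
\]
For $1\le i\le d$ let $\Psi_i(x)=\ell\,\Phi_i(y)$. Here $\Phi_i\in C_c^\infty$ is fixed, vanishes near $\supp r$, and satisfies $\pa_1\Phi_i=v_j\cdot\mathbf e_i$ near each $p_j$. Finally, define $\pi_j$ by
\[
z_j=\int m_j(y)\,(\pa_1\Psi)(\ell y)\,dy,\qquad j\le d .
\]
Then $\int\pi_j\Psi_i=\delta_{ij}$.

Step 2. Let $\Psi$ be a past solution. As functions of $y$, set
\[
\xi=\pa_1\Psi-\omega_j,\qquad\mathsf n=n[\omega_j+\xi]\qquad\text{on }\supp m_j,
\]
\[
\zeta=\Lambda^{-1}\pa_2\Psi-\Lambda\sgn r,\qquad\tau_1=\Lambda|r|\big(n[\sgn r+\zeta/\Lambda]-\tfrac12\big)\qquad\text{on }\supp r .
\]
We have $\cL(\Psi_i\cI\mu_i)=\mu_iM\Psi_i+\Delta\Psi_i\,\cI\mu_i$ and $\|\Delta\Psi_i\|_{W^{-1,3/2}}\le C\ell$. Apply Lemma \ref{linear} to $\Psi-\Psi_0-\Psi_*-\sum\Psi_i\cI\mu_i$. As $K_i$ is homogeneous of degree $-1$, we get
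\begin{align}
(\pa_t+1)\xi&=-\Lambda K_1*(m\mathsf n)+K_1*\tau_1+v_j\cdot\mu+R_1&&\text{on }\supp m_j,\label{xi}\\
(\pa_t+1)\zeta&=-K_2*(m\mathsf n)+\Lambda^{-1}K_2*\tau_1+\Lambda^{-1}R_2&&\text{on }\supp r,\label{zeta}
\end{align}
where the convolutions are in $y$, and
\[
\sup_t\|R_i\|_{L^\infty}\le C\ell\,\sup_t\big(\Lambda\|m\mathsf n\|_{L^1}+\|\tau_1\|_{L^1}+|\mu|\big).
\]
Variations satisfy the same equations and bounds, with the weight $e^{\gamma t}$. Lemma \ref{linear} also shows that $\sup_t\|\nabla\Psi\|_{L^\infty(D)}$ and $\|\nabla\Psi'\|_{\gamma,L^\infty(D)}$ are finite, because $\tau$ and $\tau'$ take values in $L^4$.

Step 3. Put $\cD=\|\xi'\|_{\gamma,L^2(m)}+\|\mu'\|_\gamma$. We write $A=O(\theta)$ in a norm $E$ if both
\[
\sup_t\|A\|_E\le C\theta\qquad\text{and}\qquad\|A'\|_{\gamma,E}\le C\theta\,\cD .
\]
By \eqref{n1} and \eqref{n2}, $\mathsf n=O(1)$ in $L^2(m)$. Also $\tau_1$ and $\tau_1'$ are bounded in $L^\infty$ by $C$ times the corresponding norms of $\zeta$ and $\zeta'$. For large $\Lambda$, the terms of \eqref{zeta} involving $\tau_1$ can therefore be absorbed. This gives $\zeta=O(1)$ and $R_i=O(\Lambda^{-1})$ in $L^\infty$.

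Let $\bar{\mathsf n}_l=\int m_l\mathsf n$. The kernels $K_i$ are smooth away from $0$, and $m_l$ is concentrated within $1/\Lambda$ of $p_l$. Hence \eqref{zeta} and Taylor's formula for $n$ give, in $L^\infty$,
\[
\zeta=-\cI\sum_lK_2(y-p_l)\bar{\mathsf n}_l+O(\Lambda^{-1}),\qquad\tau_1=-r\cJ\zeta+O(\Lambda^{-1}).
\]
Insert this into \eqref{xi}. The first term there is $O(\Lambda^{-1})$ by Lemma \ref{strips}. By the choice of $r$,
\[
(\pa_t+1)\xi=v_j\cdot\Big(\cI\cJ\sum_lw_l\bar{\mathsf n}_l+\mu\Big)+O(\Lambda^{-1})\qquad\text{in }L^2(m_j).
\]
Averaging against $m_j$ for $j\le d$, we obtain
\begin{equation}\label{zeq}
(\pa_t+1)z=\cI\cJ\sum_lw_l\bar{\mathsf n}_l+\mu+O(\Lambda^{-1}).
\end{equation}
Comparing the last two equations gives $\xi=v_j\cdot z+O(\Lambda^{-1})$ in $L^2(m_j)$. Consequently, for large $\Lambda$,
\[
|z|\le R,\qquad\cD\le C\big(\|z'\|_\gamma+\|\mu'\|_\gamma\big),\qquad\bar{\mathsf n}_l=n[\omega_l+v_l\cdot z]+O(\Lambda^{-1}).
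\]
For the variation of the last identity we used \eqref{n2} with $j=2$ and the Cauchy--Schwarz inequality in $L^2(m_l)$.

Thus \eqref{zeq} becomes $(\pa_t+1)z=\cN[z]+\mu+O(\Lambda^{-1})$. With Lemma \ref{network}, this proves the two bounds on $e$ in Definition \ref{realize} when $\Lambda$ is large. The bound on $\Psi'$ follows from Lemma \ref{linear}(i), since $\|\tau'\|_{\gamma,L^2}\le C_{\Lambda,\ell,m}\cD$.
\end{proof}

\section{Proof of Theorem \ref{homog}}

In this section the configuration is fixed and $N$ is large. Constants do not depend on $N$, on the input or on the solution.

Choose an even function $\rho\in C_c^\infty(\R^2)$ with $|k|^4\hat\rho(k)=1$ for each wave vector $k$. Choose $\chi\in C_c^\infty(\cO)$ equal to $1$ near the supports of all the $a_k$. Write $\varrho=\Delta^2\rho$, and $\rho_N=N^2\rho(N\cdot)$, with the same notation for other kernels. For a function $F$ on $\cO$ put
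\[
F^\sharp=\chi\,\varrho_N*F=N^{-4}\chi\,\rho_N*\Delta^2F,\qquad F^\flat=F-F^\sharp .
\]
Since $\int\varrho=0$, we have $\|F^\sharp\|_{L^p}\le CN^{-1}\|F\|_{W^{1,p}}$. For the same reason, if $P$ is a differential operator of order $j$ with constant coefficients, then
\begin{equation}\label{comm}
\|(PF)^\sharp-P(F^\sharp)\|_{W^{s-j,p}}\le CN^{-1}\|F\|_{W^{s,p}},\qquad s=0,1,2,\dots
\end{equation}
We also have the identity, as in \cite{CET},
\[
(FH)^\flat-F^\flat H^\flat=-F^\sharp H^\sharp-\chi\int\varrho_N(y)\big(F(\cdot-y)-F\big)\big(H(\cdot-y)-H\big)dy .
\]
It implies
\begin{equation}\label{cet}
\|(FH)^\flat-F^\flat H^\flat\|_{L^2}\le CN^{-2}\|F\|_{W^{1,4}}\|H\|_{W^{1,4}} .
\end{equation}

The first lemma shows that every past solution is the sum of a wave and a mean flow of size $1/N$.

\begin{lem}\label{apriori}
Every past solution of the fluid system satisfies, at all times,
\begin{gather}
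\|\psi\|_{W^{4,8}}\le CN^{3/2},\qquad\|\psi^\sharp\|_{W^{j,\infty}}\le C_jN^{j-5/2},\qquad\|\psi^\flat\|_{H^2}\le CN^{-1},\label{ap1}\\
\|\psi\|_{W^{2,\infty}}\le CN^{-1/11},\qquad\|\psi^\flat\|_{W^{2,20/9}}+\|u\|_{L^\infty}\le CN^{-9/10}.\label{ap2}
\end{gather}
\end{lem}

\begin{proof}
Step 1. By \eqref{energy}, $\|\psi\|_{H^2}\le CN^{-1/2}$. Integrating along characteristics and interpolating, we get
\[
\sup_t\|q\|_{L^\infty}\le CN^{3/2}+\sup_t\|\Delta\psi\|_{L^\infty}\le CN^{3/2}+\tfrac12\sup_t\|q\|_{L^\infty}.
\]
Hence $q$ and $\Delta^2\psi$ are $O(N^{3/2})$ in $L^\infty$. This gives the first two bounds in \eqref{ap1}, and also $\|\psi^\flat\|_{W^{4,8}}\le CN^{3/2}$.

Let $Z=1+N^{1/2}\sup_t\|\psi\|_{W^{2,4}}$. The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|F\|_{W^{2,4}}\le C\|F\|_{H^2}^{4/5}\|F\|_{W^{4,4}}^{1/5}
\end{equation}
gives the rough bound $Z\le CN^{2/5}$. The norms of $\psi$ in $W^{1,4},W^{2,4},W^{3,4},W^{4,4}$ are bounded by constant multiples of
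\[
N^{-1/2},\qquad N^{-1/2}Z,\qquad N^{1/2}Z^{1/2},\qquad N^{3/2}
\]
respectively.

By \eqref{weak}, $\{\psi,M\psi\}$ is a linear combination of terms $\pa^2(\pa^i\psi\,\pa^j\psi)$ with $(i,j)\in\{(2,2),(1,3),(1,1)\}$. Here $\pa^i$ denotes a derivative of order $i$. For each of these pairs,
\begin{equation}\label{pairs}
\|\psi\|_{W^{i,4}}\|\psi\|_{W^{j,4}}\le CZ,\qquad\|\psi\|_{W^{i+1,4}}\|\psi\|_{W^{j+1,4}}\le CNZ .
\end{equation}
In particular, \eqref{eq} gives $\|\pa_t\psi\|_{H^2}\le CZ$.

Step 2. We claim that $\psi^\flat$ solves \eqref{eq} with a right side of size $CZ/N$ in $H^{-2}$. To see this, apply $\flat$ to \eqref{eq}.

Since $\hat\varrho(k)=1$, we have $\|\Xi_N-\varrho_N*\Xi_N\|_{H^2}\le CN^{-3/2}$. Hence $\|G^\flat\|_{H^{-2}}\le C/N$. By \eqref{comm}, $\|(\cL\psi)^\flat-\cL\psi^\flat\|_{H^{-2}}\le CZ/N$.

For a term $\pa^2(\pa^i\psi\,\pa^j\psi)$ we make three replacements. First we commute $\flat$ with the outer derivatives, using \eqref{comm}. Then we replace $(\pa^i\psi\,\pa^j\psi)^\flat$ by $(\pa^i\psi)^\flat(\pa^j\psi)^\flat$, using \eqref{cet}. Finally we commute $\flat$ with $\pa^i$ and $\pa^j$, using \eqref{comm} in $L^4$. By \eqref{pairs}, each replacement costs at most $CZ/N$ in $H^{-2}$. This proves the claim.

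Step 3. By \eqref{energy}, $\|\psi^\flat\|_{H^2}\le CZ/N$. Applying \eqref{GN} to $\psi^\flat$ gives
\[
Z\le C+CN^{1/2}(Z/N)^{4/5}N^{3/10}=C+CZ^{4/5}.
\]
So $Z\le C$, and \eqref{ap1} is proved. Next,
\[
\|\psi^\flat\|_{W^{2,\infty}}\le C\|\psi^\flat\|_{H^2}^{7/11}\|\psi^\flat\|_{W^{4,8}}^{4/11}\le CN^{-1/11}.
\]
Interpolating this with the $H^2$ bound, and using $W^{1,20/9}\subset L^\infty$, we obtain \eqref{ap2}.
\end{proof}

The next lemma says that only the stress of the waves acts on the mean flow.

\begin{lem}\label{bilinear}
Let $\psi$ satisfy \eqref{ap1} and \eqref{ap2}. Let $\varphi\in H^4\cap H_0^2$ satisfy $\|\varphi\|_{H^1}\le CN^{-1}$ and $\|\varphi\|_{H^4}\le CN^{3/2}$. Then $\|\varphi^\sharp\|_{H^2}\le CN^{-1/2}$, and for $\phi\in\mathbb H$,
\[
N\big|\cB(\psi,\varphi;\phi)-\cB_0(\psi^\sharp,\varphi^\sharp;\phi)\big|\le CN^{-1/15}\|\phi\|_{H^3}.
\]
\end{lem}

\begin{proof}
The first bound follows from the definition of $\sharp$. By interpolation, $\|\varphi\|_{H^2}\le CN^{-1/6}$. Let $\|\phi\|_{H^3}=1$. The terms of $N(\cB-\cB_0)$ are bounded by
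\[
CN\big(\|u\|_{L^\infty}\|\varphi\|_{H^2}+\|\psi\|_{W^{2,\infty}}\|\varphi\|_{H^1}\big)\le CN^{-1/15}.
\]

The terms of $N\cB_0$ have the form $N\int\pa^2\psi\,\pa^2\varphi\,\pa^2\phi$. Replacing $\psi$ by $\psi^\sharp$ costs at most
\[
CN\|\psi^\flat\|_{W^{2,20/9}}\|\varphi\|_{H^2}\|\pa^2\phi\|_{L^{20}}\le CN^{-1/15}.
\]
Since $\varrho$ is even, we can now move $\sharp$ from $\psi$ to $\varphi$. To do so we commute $\sharp$ with $\pa^2$ twice, by \eqref{comm}, and we commute the convolution with the multiplication by $\chi\pa^2\phi\in H^1$. Each commutator gains a factor $N^{-1}$. The total cost is therefore at most $C\|\psi\|_{W^{2,\infty}}\|\varphi\|_{H^2}\le CN^{-1/6}$.

We have arrived at $N\int\pa^2\psi\,\pa^2\varphi^\sharp\,\pa^2\phi$. Here we replace $\psi$ by $\psi^\sharp$ once more, at no greater cost than before.
\end{proof}

Put $\phi_j=M^{-1}\pi_j$. Testing the fluid system with $N\phi_j$ gives
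\begin{equation}\label{Q}
\dot z_j+z_j-\mu_j=Q_j(\psi):=\big\langle N\Delta^2\Xi_N+\alpha\Delta^2\Psi_0-N\Delta\psi,\phi_j\big\rangle-N\cB(\psi,\psi;\phi_j).
\end{equation}
The map $Q$ is a continuous quadratic polynomial on $H^2_0$.

\begin{prp}\label{compact}
Let $N\to\infty$ along a sequence. For each $N$, take two past solutions of the fluid system and a variation with $\|\Psi_N'\|_{\gamma,H^1}+\|\mu_N'\|_\gamma\le1$. Then $\|\Psi_N'\|_{\gamma,H^4}\le CN^{5/2}$.

Along a subsequence, $\Psi_N$, $\tilde\Psi_N$ and $\Psi_N'$ converge in $C_{\rm loc}(H^1)$, and the inputs converge weakly-$*$. The limits are past solutions of \eqref{limit} and either a variation of them or zero. Moreover, $e_N(0)\to e(0)$ and $e_N'(0)\to e'(0)$.
\end{prp}

\begin{proof}
Step 1. We describe the waves. Write $\Delta^2\Xi_N=N^{3/2}\re\sum_ka_k^Ne^{iNk\cdot x}$, where $a_k^N\to a_k$ in $C^1$. Let $B_k$ be the bounded solution of
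\begin{equation}\label{Bk}
(\pa_t+u\cdot\nabla+1+i\pa_k^\perp\Psi_N)B_k=a_k^N .
\end{equation}
By \eqref{ap2}, $\|\nabla u\|_{L^\infty}\le\frac12$. Integration along characteristics then gives $|B_k|\le C$ and $|\nabla B_k|\le CN^{10/11}$.

The remainder $q-N^{3/2}\re\sum B_ke^{iNk\cdot x}$ solves the transport equation in \eqref{eq} with the source $N^{-1}G^\mu-\Delta\psi$. So it is $O(1)$ in $L^\infty$ and $O(N^{3/2})$ in $W^{1,\infty}$. Hence, uniformly in $t$ and $x$,
\begin{equation}\label{wave}
\begin{aligned}
N^{-3/2}q&=\re\sum_kB_ke^{iNk\cdot x}+o(1),\\
N^{-5/2}\nabla q&=\re\sum_kikB_ke^{iNk\cdot x}+o(1).
\end{aligned}
\end{equation}

The function $\varphi=N^{-1}\Psi_N'$ satisfies
\[
(\pa_t+u\cdot\nabla+1)M\varphi=-\nabla^\perp\varphi\cdot\nabla\tilde q-\Delta\varphi+N^{-1}\sum_i\mu_{N,i}'M\Psi_i .
\]
The $L^2$ transport estimate and \eqref{wave} give $\|M\varphi\|_{\gamma,L^2}\le CN^{3/2}+C\|\varphi\|_{\gamma,H^2}$. By interpolation, $\|\varphi\|_{\gamma,H^4}\le CN^{3/2}$. This is the first assertion.

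Let $C_k$ be the solution with finite $\gamma$-norm of
\begin{equation}\label{Ck}
(\pa_t+u\cdot\nabla+1+i\pa_k^\perp\Psi_N)C_k=-i(\pa_k^\perp\Psi_N')\tilde B_k .
\end{equation}
The same transport estimate and \eqref{wave} show that
\begin{equation}\label{wave2}
\Big\|N^{-3/2}M\varphi-\re\sum_kC_ke^{iNk\cdot x}\Big\|_{\gamma,L^2}\to0 .
\end{equation}

Step 2. We extract limits. For $\phi\in\mathbb H$,
\begin{equation}\label{weakvar}
\begin{aligned}
\langle\cL\Psi_N,\phi\rangle&=\langle N\Delta^2\Xi_N+G^{\mu_N},\phi\rangle-N\cB(\psi,\psi;\phi),\\
\langle\cL\Psi_N',\phi\rangle&=\sum_i\mu_{N,i}'\langle M\Psi_i,\phi\rangle-N\cB(\psi+\tilde\psi,\varphi;\phi).
\end{aligned}
\end{equation}
We have $\|N\Delta^2\Xi_N\|_{\mathbb H^*}\le CN^{-1/2}$. Lemma \ref{bilinear} applies to $e^{\gamma t}\varphi(t)$, and by \eqref{ap1} it also applies with $\psi$ in the role of $\varphi$. So each right side in \eqref{weakvar} is the sum of a term bounded in $H^{-2}$ and a term tending to zero in $\mathbb H^*$. For the second equation this holds with the weight $e^{\gamma t}$.

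By Lemma \ref{linear}(i) and the Arzel\`a--Ascoli theorem, a subsequence of $(\Psi_N,\tilde\Psi_N,\Psi_N')$ converges in $C_{\rm loc}(H^1)$. The limits $\Psi,\tilde\Psi$ are bounded in $H^2_0$, and $\|\Psi'\|_{\gamma,H^2}<\infty$. We may also assume that the inputs converge weakly-$*$ and that $h_N\to h\in[0,\infty]$. If $h<\infty$, then $(\Psi-\tilde\Psi,\mu-\tilde\mu)=h(\Psi',\mu')$. If $h=\infty$, then the limit variation is zero.

The characteristics of $u$ preserve measure, and by \eqref{ap2} they converge to the identity. Solving \eqref{Bk} and \eqref{Ck} along them, we find that for each $t$,
\[
B_k(t)\to b_k(t):=a_kS[\pa_k^\perp\Psi](t),\qquad C_k(t)\to b_k'(t)\qquad\text{in }L^2 .
\]
Here $b_k'$ solves $(\pa_t+1+i\pa_k^\perp\Psi)b_k'=-i(\pa_k^\perp\Psi')\tilde b_k$, so it is the variation of $b_k$.

Step 3. We identify the stress. We have $\alpha\Delta^2\varphi=M\varphi+\Delta\varphi$ and $\hat\rho(k)=|k|^{-4}$. Therefore \eqref{wave2} and the definition of $\sharp$ give, for each $t$,
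\[
N^{1/2}\nabla^2\varphi^\sharp=-\alpha^{-1}\sum_k|k|^{-4}\,k\otimes k\,\re\big(b_k'e^{iNk\cdot x}\big)+o(1)\qquad\text{in }L^2 .
\]
By \eqref{wave}, the same formula holds for $\psi$, with $b_k$ in place of $b_k'$. The waves have disjoint supports. So Lemma \ref{bilinear} and the Riemann--Lebesgue lemma yield, for smooth $\phi\in\mathbb H$,
\begin{align*}
N\cB(\psi,\psi;\phi)&\to\alpha^{-1}\sum_k|k|^{-6}\int|b_k|^2\,\pa_k\pa_k^\perp\phi,\\
N\cB(\psi+\tilde\psi,\varphi;\phi)&\to\alpha^{-1}\sum_k|k|^{-6}\int\re\big(\overline{(b_k+\tilde b_k)}\,b_k'\big)\,\pa_k\pa_k^\perp\phi .
\end{align*}
Now $|b_k|^2=a_k^2n[\pa_k^\perp\Psi]$, and the real part in the second line is its variation. Thus \eqref{weakvar} converges to \eqref{limit} and to the equation of its variation.

These limits hold at every time. Together with \eqref{Q}, and with dominated convergence in $\cT_g$, they give $e_N(0)\to e(0)$ and $e_N'(0)\to e'(0)$.
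\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{homog}}]
For a variation of the fluid system, put
\[
\cD_0=\|z'\|_\gamma+\|\mu'\|_\gamma,\qquad\cD_1=\|\Psi'\|_{\gamma,H^1}+\|\mu'\|_\gamma .
\]
Let $C_0$ be the constant of Definition \ref{realize} for the limit system, and let $\theta>0$. We claim that for all large $N$,
\[
|e(0)|\le\delta+\theta,\qquad|e'(0)|\le\delta\cD_0+\theta\cD_1,\qquad\|\Psi'(0)\|_{H^1}\le C_0\cD_0+\theta\cD_1 .
\]
If not, normalize a sequence of counterexamples by $\cD_1=1$ and apply Proposition \ref{compact}. Since $\cD_0$ is lower semi-continuous under the convergence there, the limit contradicts the hypothesis.

Applying the claim to time translates, we may replace $|e(0)|$ by $\sup_t|e|$, and the other two left sides by their $\gamma$-norms. For $\theta\le\frac12$ we get $\cD_1\le2(C_0+1)\cD_0$. For $\theta$ small enough, the fluid system thus realizes $g$ with accuracy $2\delta$. The two remaining bounds come from \eqref{ap2} and Proposition \ref{compact}.
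\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By {\bf(H1)} there is $\theta>0$ such that $X(z)\cdot z\le-(\kappa_0+3\theta)|z|$ for $1\le|z|\le2$. For small $\beta>0$ it follows that $|z+\beta X(z)|\le2-\beta(\kappa_0+2\theta)$ on $2\B$. We can therefore choose $g\in C_c^\infty(\R^d;\R^d)$ with
\[
g={\rm id}+\beta X\ \text{ on }2\B,\qquad|g|\le2-\beta(\kappa_0+\theta)\ \text{ on }\R^d .
\]
By Theorems \ref{design} and \ref{homog}, there is a configuration supported in $D$ whose fluid system realizes $g$ with accuracy $\beta^2$ for all large $N$.

Put $c=c_0\beta$, with $c_0$ from \eqref{PW}, and take the input $\mu_\eta(t)=\beta\eta(ct)$. Let $Lu$ be the output $z$. Each term of \eqref{fluid} has the form $\Delta\Theta$ with $\Theta\in C_c^\infty(D)$, and so comes from the divergence free force $-\nabla^\perp\Theta$. This defines $f_0,\dots,f_d$, and $\|f_i\|_{H^{-1}}=O(N^{-1/2})$. Together with Theorem \ref{homog}, this proves (iii) for large $N$. We fix such an $N$. Below, the constants $C$ depend only on $X$, $\kappa_0$, $\kappa_1$ and $\gamma$.

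Step 1. We show that the output can be prescribed. Let $\mathcal Z$ be the set of $C^1$ paths $z:(-\infty,0]\to2\B$ with $|\dot z|\le1$. It is complete for the metric given by $[z]=\|z\|_\gamma+\|\dot z\|_\gamma$. We claim that each $z\in\mathcal Z$ is the output of exactly one past solution $(\psi[z],\mu[z])$.

For existence, consider the fluid system with the feedback
\[
\mu=\mathrm{P}\big(\dot z+z-Q(\psi)\big),
\]
where $\mathrm P$ is the nearest point projection onto $6\B$. On $[-T,0]$, with zero initial data, it has a solution by Schauder's theorem applied to $\mu$. Letting $T\to\infty$ along a subsequence, we obtain a past solution. Call its output $\hat z$. By \eqref{Q}, $|Q(\psi)|=|\cT_g[\hat z]+e|\le3$, so the projection has no effect. Hence $(\pa_t+1)(\hat z-z)=0$. Since $\hat z-z$ is bounded, $\hat z=z$.

For any variation between past solutions with outputs in $\mathcal Z$, we have $\mu'=\dot z'+z'-(\cT_g[z])'-e'$. On $\mathcal Z$ we also have $\cT_g[z]=\lambda*z+\beta\cT_X[z]$. Definition \ref{realize} and Theorem \ref{homog} therefore give
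\begin{equation}\label{lip}
\|\mu'\|_\gamma\le C[z'],\qquad\|e'\|_\gamma\le C\beta^2[z'],\qquad\|\Psi'\|_{\gamma,H^4}\le C_N[z'] .
\end{equation}
This proves uniqueness. It also shows that the error $e=e[z]$ is a causal functional of $z$ that commutes with time shifts.

Define
\[
\cY[z]=\mathcal R\big(\beta\cT_X[z]+\mu_\eta+e[z]\big).
\]
By \eqref{PW} and the definition of $e$,
\begin{equation}\label{closed}
\mu[z]-\mu_\eta=(I+\bar\lambda*)\big(\dot z-\cY[z]\big).
\end{equation}
Moreover, $|\cY[z]|\le C\beta$ and $\|\cY'\|_\gamma\le C\beta[z']$.

Step 2. We construct the vector field. Let $\chi_1$ be smooth, equal to $1$ on $\frac32\B$, and supported in the interior of $2\B$. For $z_0\in2\B$, consider
\begin{equation}\label{back}
\dot z=\chi_1(z)\,\cY[z]\quad\text{for }t\le0,\qquad z(0)=z_0 .
\end{equation}
Associate with $z\in\mathcal Z$ the solution $\hat z$ of $\frac d{dt}\hat z=\chi_1(\hat z)\cY[z]$, $\hat z(0)=z_0$. Then $\hat z\in\mathcal Z$, and differences satisfy
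\[
\|\pa_t\hat z'\|_\gamma\le C\beta\big(\|\hat z'\|_\gamma+[z']\big),\qquad\|\hat z'\|_\gamma\le|z_0'|+\gamma^{-1}\|\pa_t\hat z'\|_\gamma .
\]
For small $\beta$, the map $z\mapsto\hat z$ is thus a contraction. So \eqref{back} has a unique solution in $\mathcal Z$, and
\begin{equation}\label{slow}
|\dot z|\le C\beta,\qquad[z']\le C|z_0'|,\qquad\|\dot z'\|_\gamma\le C\beta|z_0'| .
\end{equation}

Set $Y(0,z_0)=c^{-1}\dot z(0)$. Define $Y(ct_0,z_0)$ in the same way, with the final time $t_0$ in place of $0$. By uniqueness, the solutions of \eqref{back} satisfy $\dot z=cY(ct,z)$, and $Y(s,\cdot)$ depends only on the past of $\eta$ as stated. By \eqref{slow}, $Y$ is Lipschitz in $z$. It is also Lipschitz in time, because $Q(\psi[z])$, and hence $\cY[z]$, is Lipschitz in time uniformly on $\mathcal Z$.

Step 3. We show that $Y$ is $C^1$ in $z$ and close to $X+\eta$. Let two sequences of final values tend to $z_0$, and suppose that their differences, divided by numbers $h\to0$, tend to $v$. By \eqref{lip} and \eqref{slow}, the corresponding quotients $\Psi'$ and $\mu'$ are bounded in the $\gamma$-norms, the former in $H^4$. By \eqref{weakvar}, $\pa_t\Psi'$ is locally bounded in $H^2$. So a subsequence of $\Psi'$ converges in $C_{\rm loc}(H^2)$. By \eqref{Q} and \eqref{back}, the quantities $z'$, $e'$, $\dot z'$ and $\mu'$ then converge locally uniformly.

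The limit solves the linearized fluid system, and its output solves the linearization of \eqref{back} with $z'(0)=v$. The estimates \eqref{lip} and \eqref{slow} apply to every solution of this linear problem, by the case $h=0$ of Definition \ref{realize}. Hence the limit is unique and linear in $v$. This means that $Y(0,\cdot)$ is strictly differentiable at every point, and so it is $C^1$.

By \eqref{slow} and {\bf(H2)}, for $t\le0$,
\[
|z(t)-z_0|+|\eta(ct)-\eta(0)|\le C\beta|t|,\qquad|z'(t)-v|\le C\beta e^{\gamma|t|}|v| .
\]
Insert these bounds in $\cY$, and use \eqref{PW} and \eqref{lip}. We obtain
\begin{equation}\label{close}
\cY[z](0)=c\big(X(z_0)+\eta(0)\big)+O(\beta^2),\qquad\cY'(0)=c\,DX(z_0)v+O(\beta^2)|v| .
\end{equation}
The same holds at any final time. Thus $\|Y(s,\cdot)-X-\eta(s)\|_{C^1(\B)}\le C\beta\le\varepsilon$.

Step 4. We prove the bijection. Let $u$ be a bounded complete solution of \eqref{model}, with output $z$. Then $z=\cI(\cT_g[z]+e+\mu_\eta)$, and therefore
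\[
|z|\le2-\beta(\kappa_0+\theta)+\beta^2+\beta\kappa_0\le2 .
\]
It follows that $\dot z=\mathcal R(\beta\cT_X[z]+\mu_\eta+e)=O(\beta)$. So $z$ belongs to $\mathcal Z$ on every half-line, and $\dot z=\cY[z]$.

The first identity in \eqref{close} used only the bound $|\dot z|\le C\beta$. It shows that $|z|$ decreases at a rate at least $c\theta$ whenever $|z|\ge1$. As $z$ is bounded for all negative times, it stays in $\B$. Hence $z$ solves \eqref{back} on every half-line, and $s\mapsto z(s/c)$ solves \eqref{ode}. By Step 1, $z$ determines $u$.

Conversely, take a solution of \eqref{ode} that stays in $\B$, and write it in the time $t=s/c$. By uniqueness for \eqref{ode}, it agrees on every half-line with a solution of \eqref{back}. Since $\chi_1=1$ on $\B$, it satisfies $\dot z=\cY[z]$. Then \eqref{closed} gives $\mu[z]=\mu_\eta$. So $\psi[z]$ is a bounded complete solution of \eqref{model}. This proves (i).

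Step 5. By \eqref{lip} and \eqref{slow}, $L$ is bi-Lipschitz on $\cA^\eta(t)$. Its image is closed in $\B$ by (i), so $\cA^\eta(t)$ is compact.

Let $u^m$ be solutions that start in a bounded subset of $\W$ at times $t_m\to-\infty$. A subsequence converges in $C_{\rm loc}(\V)$ to a bounded complete solution $u$. We have
\[
(\pa_t+u^m\cdot\nabla+1)(q^m-q)=-(u^m-u)\cdot\nabla q-\Delta(\psi^m-\psi).
\]
By \eqref{wave}, $\nabla q$ is bounded, so the right side tends to zero in $C_{\rm loc}(L^2)$. Integrating from $t-T$ to $t$ gives $\limsup_m\|q^m(t)-q(t)\|_{L^2}\le C_Ne^{-T}$ for every $T$. Hence $u^m(t)\to u(t)$ in $\W$, which proves (ii).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
For (a), embed a trapping neighbourhood of $\Sigma$ in the interior of $\B$, with $d$ large. Add a contraction in the normal directions, and extend the field to some $X$ satisfying {\bf(H1)}. Hyperbolic attractors are structurally stable \cite[Chapter 18]{KH}. So, for $\eta=0$ and small $\varepsilon$, the field $Y$ has an attractor that is topologically equivalent to $\Sigma$. Theorem \ref{main} lifts it to a set $\Sigma'\subset\cA^0$, which is an attractor for the flow on $\cA^0$.

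Suppose that solutions starting arbitrarily close to $\Sigma'$ could leave a small neighbourhood of it. By Step 5, a limit of them would be a backward orbit in $\cA^0$ that stays near $\Sigma'$ without lying in it. This is impossible, so $\Sigma'$ is stable in $\W$. The $\omega$-limit sets of nearby solutions are then invariant subsets of $\cA^0$ close to $\Sigma'$, and hence lie in $\Sigma'$.

For (b), let $\Sigma$ be a suspended solenoid, and choose $T$ large. The time-$T$ map of $X$ has a trapping neighbourhood of $\Sigma$ that carries a strictly invariant, uniformly expanded cone field. For small $\kappa_0$ and $\varepsilon$, the time-$T$ maps of \eqref{ode} are $C^1$-close to this map and have the same property. So \eqref{ode} has a complete solution in this neighbourhood, and a tangent vector along it grows at a fixed exponential rate. By Step 3 this vector is the output of a solution of the linearized fluid system, and $\mu'=0$ by \eqref{closed}. That solution grows at least as fast in $\V$.

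For (c), choose $X$ such that $X(z)\cdot z>\kappa_0|z|$ on $|z|=\frac12$. For small $\varepsilon$, solutions of \eqref{ode} through $\frac12\B$ stay in $\frac12\B$ in the past and in $\B$ in the future. Hence $\frac12\B\subset L\cA^\eta(t)\subset\B$, and the claim follows because $L$ is bi-Lipschitz on $\cA^\eta(t)$.
\end{proof}

\end{document}
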